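# A short proof that intersection times bound hitting and mixing times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres, Sauerwald, Sousi and Stauffer proved that a finite lazy Markov chain hits every large set in expected time $O(t_I)$, where $t_I$ is the worst-case expected time until the paths of two independent copies intersect. We prove this in two short paragraphs, in the explicit form $\pi(A)\,\mathbb E_x\tau_A\le 2t_I$ and without laziness. The idea is to start the two copies at the minimum and the maximum of a function: their paths cannot intersect until one of them has reached the middle level. We also give short, self-contained proofs of their results on mixing times, trees and transitive chains.

## 1. Introduction

Let $P$ be an irreducible transition matrix on a finite set of $n\ge2$ states, with stationary distribution $\pi$. It is *lazy* if $P(x,x)\ge1/2$ for all $x$. Let $X$ and $Y$ be independent chains with transition matrix $P$, and put
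$$
\tau_I=\min\{t\ge0:\{X_0,\dots,X_t\}\cap\{Y_0,\dots,Y_t\}\neq\varnothing\},\qquad
t_I=\max_{x,y}\mathbb E_{x,y}\tau_I .
$$
Clearly $t_I\ge1$. Also $t_I<\infty$, because the paths have intersected once both have visited a given state. Let $\tau_A=\min\{t\ge0:X_t\in A\}$, and let
$$
t_H=\max_{x,\ \pi(A)\ge1/8}\mathbb E_x\tau_A,\qquad
t_{\rm mix}=\min\Big\{t:\max_{x,B}|P^t(x,B)-\pi(B)|\le\tfrac14\Big\}.
$$

The main theorem of Peres, Sauerwald, Sousi and Stauffer [PSSS, Theorem 1.1] says that $t_H\le Ct_I$ for all lazy chains, with a universal constant $C$. We prove it in the following form.

**Theorem 1.** *For every finite irreducible chain, every state $x$ and every nonempty set $A$,*
$$
\pi(A)\,\mathbb E_x\tau_A\le 2t_I .
$$
*In particular, $t_H\le16\,t_I$.*

Their consequence for mixing times [PSSS, Corollary 1.2] takes the following form.

**Theorem 2.** *If the chain is lazy and reversible, then $t_{\rm mix}\le30\,t_I$. For a lazy weighted random walk on a tree, also $t_I\le 8\,t_{\rm mix}$.*

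### Previous proofs

The only earlier proof of $t_H\le Ct_I$ that I know is the original one, whose substance is [PSSS, Proposition 2.5]. It starts $Y$ from $\pi$ and applies Doob's maximal inequality to the martingale $\mathbb P(Y_t\notin A\mid Y_k)$. This gives a good event on which the paths intersect and $A$ is easy to reach from every point of the path of $Y$. The proof then conditions on this event and on the intersection point, restarts $X$ there, and repeats the experiment a geometric number of times. Up to constants, the dependence on $\pi(A)$ in Theorem 1 can then be obtained from [GKOP].

To pass to mixing times, [PSSS] quotes the theorem of Oliveira [O] and Peres and Sousi [PS] that $t_{\rm mix}$ and $t_H$ are comparable for lazy reversible chains. That theorem refines work of Aldous [A]. It is proved with stationary stopping rules in [O, PS]; Basu, Hermon and Peres [BHP] gave another approach, through Starr's maximal inequality. For trees, [PSSS] quotes a further theorem from [PS].

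### What is new

The contribution is the proof, and specifically the oscillation inequality of Lemma 3.

- The proof of Theorem 1 (Section 2) consists of two applications of one telescoping identity. It needs no maximal inequality, good event, conditioning on the intersection point, or repeated trials. It gives an explicit constant and does not use laziness.
- The proof of Theorem 2 (Section 3) does not quote the equivalence of mixing and hitting times. It uses neither stationary stopping rules nor Starr's inequality.

For completeness, Section 4 gives a shorter proof of the other theorem of [PSSS], the eigenvalue formula for $t_I$ on transitive chains. Sections 2 and 3 do not depend on it. No result of [PSSS] is assumed anywhere.

## 2. Proof of the main theorem

Write $L=P-I$ and $\operatorname{osc}g=\max g-\min g$. For any real function $g$ on the states, and any stopping time $T$ of the pair $(X,Y)$ with finite mean,
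$$
\mathbb E\big[g(X_T)-g(X_0)\big]=\mathbb E\sum_{s<T}Lg(X_s), \tag{1}
$$
and likewise for $Y$. This is Dynkin's formula. To prove it, write $g(X_T)-g(X_0)=\sum_{s\ge0}\mathbf 1_{\{s<T\}}\,(g(X_{s+1})-g(X_s))$ and condition the $s$-th term on the past up to time $s$.

**Lemma 3.** *Every real function $g$ on the states satisfies* $\ \operatorname{osc}g\le 2t_I\operatorname{osc}(Lg)$.

*Proof.* Start $X$ at a minimum of $g$ and $Y$ at a maximum. Let $c=\frac12(\min g+\max g)$ and
$$
T=\min\{t:\ g(X_t)\ge c\ \text{ or }\ g(Y_t)\le c\}.
$$
A state visited by both chains has $g\ge c$ or $g\le c$, so $T\le\tau_I$. The differences $g(X_T)-g(X_0)$ and $g(Y_0)-g(Y_T)$ are both nonnegative, and one of them is at least $\frac12\operatorname{osc}g$. Adding them and using (1),
$$
\tfrac12\operatorname{osc}g\ \le\ \mathbb E\sum_{s<T}\big(Lg(X_s)-Lg(Y_s)\big)\ \le\ t_I\operatorname{osc}(Lg).\qquad\blacksquare
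$$

*Proof of Theorem 1.* By irreducibility, the kernel of $L$ consists of the constants. Since $\pi L=0$, counting dimensions shows that the range of $L$ consists of all functions of $\pi$-mean zero. So there is a function $g$ with $Lg=\pi(A)-\mathbf 1_A$. Then $Lg=\pi(A)$ outside $A$, and $\operatorname{osc}(Lg)\le1$. By (1) and Lemma 3,
$$
\pi(A)\,\mathbb E_x\tau_A=\mathbb E_x\big[g(X_{\tau_A})-g(x)\big]\le\operatorname{osc}g\le2t_I.\qquad\blacksquare
$$

Expressing hitting times through the Poisson equation is classical; see [AF, Chapter 2]. So is running two copies until they *meet* in order to control an eigenfunction [CW] or a solution of the Poisson equation; for the latter see, for example, [DJLV]. The difficulty with an intersection is that the copies may visit the common state at different times. Stopping at the middle level avoids this difficulty.

## 3. Mixing times: proof of Theorem 2

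Let $P$ be lazy and reversible. It is then self-adjoint on $L^2(\pi)$, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge0$. Lemma 3, applied to an eigenfunction for $\lambda_2$, gives $1\le 2t_I(1-\lambda_2)$. That is,
$$
\lambda_2\le\theta:=1-\frac1{2t_I}. \tag{2}
$$

Following an idea of [BHP], we find a large set from which the chain is mixed with respect to a given event, and wait until the chain hits that set. A telescoping sum replaces the maximal inequality used there. (Spectral estimates of successive differences go back to Stein [S].)

**The bound $t_{\rm mix}\le30\,t_I$.** Put $m=\lceil5t_I\rceil$ and $s=\lfloor24t_I\rfloor$. Fix a set $B$ and let $f=\mathbf 1_B-\pi(B)$. Then $f$ has mean zero, $|f|\le1$, and $\|f\|_{L^2(\pi)}\le\frac12$. Define
$$
F=\sum_{k\ge m}|P^kf-P^{k+1}f| .
$$
Since $P^kf\to0$, we have $|P^kf|\le F$ pointwise for every $k\ge m$.

For $k\ge m$, the function $u^k(1-u)$ increases on $[0,1-\frac1{k+1}]$, an interval that contains $[0,\theta]$. So (2) and the spectral theorem give
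$$
\mathbb E_\pi F\le\sum_{k\ge m}\|P^k(I-P)f\|_{L^2(\pi)}
\le\frac12\sum_{k\ge m}\theta^k(1-\theta)=\frac{\theta^m}2\le\frac{e^{-5/2}}2<\frac1{24}.
$$
Hence $A=\{F\le\frac1{12}\}$ has $\pi(A)\ge\frac12$. Theorem 1 gives $\mathbb E_x\tau_A\le4t_I$, so $\mathbb P_x(\tau_A>s)\le 4t_I/(s+1)\le\frac16$ for every $x$. By the strong Markov property at $\tau_A$,
$$
|P^{m+s}f(x)|\le\mathbb P_x(\tau_A>s)+\max_{z\in A}\ \sup_{k\ge m}|P^kf(z)|\le\frac16+\frac1{12}=\frac14 .
$$
The left side is $|P^{m+s}(x,B)-\pi(B)|$. Thus $t_{\rm mix}\le m+s\le30\,t_I$.

**Trees.** As in [PSSS], we wait for both walks to visit a central vertex. Let $v$ minimise $\sum_x\pi(x)\operatorname{dist}(x,v)$. Each component $C$ of the tree with $v$ removed has $\pi(C)\le\frac12$, since otherwise moving $v$ one step into $C$ would decrease the sum. For $x\in C$,
$$
\mathbb P_x(\tau_{\{v\}}>t_{\rm mix})\le P^{t_{\rm mix}}(x,C)\le\tfrac34 .
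$$
Iterating gives $\mathbb E_x\tau_{\{v\}}\le4t_{\rm mix}$ for all $x$. The paths have intersected once both have visited $v$, so $t_I\le8t_{\rm mix}$. $\blacksquare$

## 4. Complement: transitive chains

A chain is *transitive* if the permutations of the states that preserve $P$ act transitively. Let $t_{\rm unif}$ be the least $t$ such that $|P^t(x,y)/\pi(y)-1|\le\frac14$ for all $x,y$. The following is [PSSS, Theorem 1.5], with explicit constants.

**Theorem 4.** *Let $P$ be lazy, reversible and transitive, and let $Q=\sum_{k=2}^n(1-\lambda_k)^{-2}$. Then, for every state $x$,*
$$
\frac{\sqrt Q}{136}\le t_I\le54\sqrt Q
\qquad\text{and}\qquad
\frac Q4\le n\sum_{i,j=0}^{t_{\rm unif}}P^{i+j}(x,x)\le17\,Q .
$$

The outline of the proof is that of [PSSS]. The simplification lies in the upper bound of Lemma 5 below. In [PSSS] that bound needs two further lemmas and a construction of good times along a path. Here one second-moment computation gives both bounds, through Cairoli's argument of applying Doob's inequality once in each time parameter [C]. This way of bounding hitting probabilities is familiar for multiparameter processes [K]. We use Doob's inequalities for a nonnegative submartingale $S_0,\dots,S_r$ and $a>0$:
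$$
a^2\,\mathbb P(\max_iS_i\ge a)\le\mathbb ES_r^2,\qquad \mathbb E\max_iS_i^2\le4\,\mathbb ES_r^2 .
$$

Under the hypotheses of Theorem 4, $\pi$ is uniform, $P$ is symmetric, and each power of $P$ has constant diagonal. For an integer $t\ge1$, put $G_t=\sum_{0\le i<t}P^i$ and $R_t=\operatorname{tr}(G_t^2)$. For every $x$,
$$
R_t=n\sum_yG_t(x,y)^2=n\sum_{i,j<t}P^{i+j}(x,x)=t^2+\sum_{k\ge2}\Big(\frac{1-\lambda_k^t}{1-\lambda_k}\Big)^2 .
$$
The last expression shows that
$$
R_{2t}\le4R_t,\qquad R_t\le t^2+Q,\qquad R_t\ge Q/4\ \text{ whenever }\lambda_2^t\le\tfrac12 . \tag{3}
$$

**Lemma 5.** *If $X$ and $Y$ start independently from $\pi$, then*
$$
\frac{t^2}{4R_t}\le\mathbb P(\tau_I<t)\le\frac{256\,t^2}{R_t}.
$$

*Proof.* Let $N_t=\sum_{i,j<t}\mathbf 1_{\{X_i=Y_j\}}$. Then $\mathbb EN_t=t^2/n$, and
$$
\mathbb EN_t^2=\sum_{z,w}\Big(\sum_{i,i'<t}\mathbb P(X_i=z,\,X_{i'}=w)\Big)^2
\le\sum_{z,w}\Big(\frac{2t}n\,G_t(z,w)\Big)^2=\frac{4t^2R_t}{n^2}.
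$$
The lower bound follows from $\mathbb P(N_t>0)\ge(\mathbb EN_t)^2/\mathbb EN_t^2$.

For $0\le i,j<t$, let $M_{i,j}=\mathbb E[N_{2t}\mid X_0,\dots,X_i,\,Y_0,\dots,Y_j]$. If $X_i=Y_j=z$, then counting only the pairs of times in $[i,i+t)\times[j,j+t)$ gives
$$
M_{i,j}\ge\sum_wG_t(z,w)^2=R_t/n .
$$
Since $X$ and $Y$ are independent, for each $j$ the process $(M_{i,j})_i$ is a martingale in the filtration generated by $X_0,\dots,X_i$ and the whole of $Y$. Hence $\max_jM_{i,j}$ is a submartingale in $i$. Apply the first Doob inequality to it, and the second to the martingale $(M_{t-1,j})_j$:
$$
\frac{R_t^2}{n^2}\,\mathbb P(\tau_I<t)\le\mathbb E\max_jM_{t-1,j}^2\le4\,\mathbb EN_{2t}^2
\le\frac{64\,t^2R_{2t}}{n^2}\le\frac{256\,t^2R_t}{n^2}.\qquad\blacksquare
$$

*Proof of Theorem 4.* First take $t=\lceil2t_I\rceil\le3t_I$. Markov's inequality gives $\mathbb P_{\pi,\pi}(\tau_I<t)\ge\frac12$, so $R_t\le512\,t^2$ by Lemma 5. By (2), $\lambda_2^t\le e^{-1}$, so $R_t\ge Q/4$ by (3). Thus $Q\le2048\cdot9\,t_I^2\le(136\,t_I)^2$.

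Next, for every $t$ the matrix $(nP^t(x,y)-1)_{x,y}$ is positive semidefinite with constant diagonal. Its largest entry in absolute value therefore lies on the diagonal:
$$
\max_{x,y}|nP^t(x,y)-1|=\sum_{k\ge2}\lambda_k^t. \tag{4}
$$
Now take $t=\lceil2\sqrt Q\rceil$. Since $Q\ge1$, we have $t\le3\sqrt Q$. Because $\lambda_k^t\le e^{-t(1-\lambda_k)}\le t^{-2}(1-\lambda_k)^{-2}$, the right side of (4) is at most $Q/t^2\le\frac14$. So $t_{\rm unif}\le t$, and $P^t(x,\cdot)\ge\frac34\pi$ for all $x$.

By (3), $R_t\le\frac54t^2$, so Lemma 5 gives $\mathbb P_{\pi,\pi}(\tau_I<t)\ge\frac15$. The Markov property at time $t$ now gives
$$
\mathbb P_{x,y}(\tau_I<2t)\ge\Big(\frac34\Big)^2\cdot\frac15>\frac19\qquad\text{for all }x,y.
$$
Iterating, $t_I\le18t\le54\sqrt Q$.

Finally, let $u=t_{\rm unif}+1\le4\sqrt Q$. By (4), $\lambda_2^u\le\frac14$. So (3) gives $Q/4\le R_u\le17Q$, which is the second assertion. $\blacksquare$
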